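\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title{Continuous onset of the Anderson-Mott instability and disorder-induced charge order in Hubbard-like models with random hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the boundaries of the diffusive Fermi liquid formed by half-filled, interacting spinless fermions with complex random hopping (class AIII) in $d=2+\epsilon$ dimensions. Foster and Ludwig integrated the one-loop flow of the corresponding Finkel'stein non-linear sigma model numerically. They found a runaway ``Anderson-Mott'' instability and interpreted it as a first order metal-insulator transition. We solve the flow analytically as $\epsilon\to0$, with bounds on the effect of the neglected terms, and find that the transition is \emph{continuous} in this limit. The threshold $\lambda_T$ of the resistance $\lambda$ is given by a quadrature. The conductivity vanishes as $\sigma/\sigma_0=2(\lambda_T-\lambda)/\epsilon$. The specific heat coefficient and the tunneling density of states diverge as $\exp[\mathrm{const}/(\lambda_T-\lambda)]$, while the compressibility stays finite. At small nonzero $\epsilon$ the metal can be followed continuously down to $\sigma/\sigma_0=O(\epsilon)$. We also find a second phase boundary. If $\lambda$ exceeds twice the dimerization disorder $\lambda_A$, disorder of order $\epsilon^2$ already produces a charge density wave, even when the bare staggered interaction is repulsive. The results extend to Coulomb interactions.
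\end{abstract}

\maketitle

\section{Introduction}

A renormalization group (RG) flow that runs to strong coupling without passing a fixed point is often read as the signature of a first order transition. The inference is not always valid. The coupling that runs away may have almost no effect on transport over a wide range of scales, and the remaining couplings may be critical throughout that range. In this paper we show that this happens at the metal-insulator transition (MIT) of interacting fermions with sublattice symmetry.

\subsection{Random hopping and interactions}

We consider spinless fermions at half filling on a bipartite lattice,
\begin{equation}
H=-\sum_{\langle ij\rangle}\big[(t+\delta t_{ij})c^\dagger_{Ai}c_{Bj}+\mathrm{H.c.}\big]
+V\sum_{\langle ij\rangle}\delta n_i\,\delta n_j
+U\sum_{\langle\langle ij\rangle\rangle}\delta n_i\,\delta n_j ,
\end{equation}
where $\delta n=n-1/2$ and the $\delta t_{ij}$ are complex and random. Every realization has sublattice symmetry and lacks time reversal invariance, which places the model in class AIII.

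Its Finkel'stein non-linear sigma model (FNL$\sigma$M)~\cite{F83,FL} has four dimensionless couplings. The resistance $\lambda$ and the Gade coupling $\lambda_A$ describe the disorder, the latter measuring the randomness of the bond dimerization~\cite{Gade,FL}. The couplings $\gamma_s$ and $\gamma_c$ describe the interactions of the smooth and of the staggered density. A flow to large negative $\gamma_c$ signals a charge density wave (CDW).

\subsection{Earlier work}

Foster and Ludwig derived the one-loop flow and observed that it has no nontrivial perturbative fixed point~\cite{FL}. For $d>2$ their numerical integration showed a stable metal, a CDW instability starting from $\gamma_c<0$, and a disorder-driven runaway with $\gamma_c>0$. They named the last the Anderson-Mott instability and took it to indicate a first order MIT. They obtained neither a formula for the threshold nor the behavior of observables near it.

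Dell'Anna derived the flows for spinful fermions, and showed that disorder can promote density wave order in $d=2$~\cite{DA}. Foster, Xie, and Chou studied the model with a Wess-Zumino term, and summed the conductance correction to all orders in $\gamma_c$~\cite{FXC}. K\"onig \emph{et al.} showed that vortices can localize chiral systems even without interactions~\cite{Konig}. To our knowledge, none of the later work solves the flow of Ref.~\onlinecite{FL} or tests the first order interpretation.

We borrow two ideas from the theory of dirty superconductors. One is Finkel'stein's treatment of the Cooper amplitude as a fast variable obeying a Riccati equation~\cite{F87}. The other is the observation that gauge invariance forbids a term $\gamma_c\ln(1-\gamma_s)$ in the Cooper-channel flow~\cite{BGM}.

\subsection{Summary of results and outline}

We take $\gamma_s>0$ and $\epsilon\to0$. The outcome of the flow is organized by the ratio $r=\lambda_A/\lambda$.

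(\textbf{i}) For $r<1/2$ the metal is unstable to a CDW for either sign of $\gamma_c$. The boundary is given by Bessel functions and lies at disorder of order $\epsilon^2$.

(\textbf{ii}) For $r>1/2$ the Anderson-Mott threshold is $\lambda_T=\epsilon X(r,\gamma_s)+O(\epsilon^{3/2})$, where $X$ is the integral in Eq.~(\ref{X}).

(\textbf{iii}) In the limit $\epsilon\to0$ this transition is continuous, with the singularities given in Eqs.~(\ref{sigmacrit})--(\ref{hcrit}). At small finite $\epsilon$, the conductivity falls continuously to a fraction $O(\epsilon)$ of its bare value before perturbation theory fails.

We prove (\textbf{ii}), (\textbf{iii}), and the instability in (\textbf{i}) for a class of flows that contains the equations of Ref.~\onlinecite{FL} and allows arbitrary higher order terms obeying loop power counting. We do not determine what happens in the remaining window $\sigma/\sigma_0\lesssim\epsilon$.

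Section~\ref{Model} states the flow equations. Section~\ref{Fast} treats the staggered channel and Sec.~\ref{Slow} the other couplings. The physical consequences are collected in Sec.~\ref{Results}, which can be read directly after Sec.~\ref{Leading}. Two appendices deal with Coulomb interactions.

\section{FNL$\sigma$M flow equations}\label{Model}

\subsection{Action and one-loop flow}

The field is a unitary matrix $Q$ with time and Keldysh ($a=1,2$; $\xi^a=\pm1$) indices. Its action is~\cite{FL}
\begin{align}
S={}&\int d^d\mathbf r\left\{\frac{\Tr\nabla Q^\dagger\cdot\nabla Q}{8\pi\lambda}
-\frac{\lambda_A}{8\pi\lambda^2}\big[\Tr Q^\dagger\nabla Q\big]^2+ih\Tr\hat\omega(Q+Q^\dagger)\right\}\nonumber\\
&+\frac{i\pi h}{4}\sum_a\xi^a\int dt\,d^d\mathbf r\left\{\gamma_s\big[(Q+Q^\dagger)^{aa}_{tt}\big]^2+\gamma_c\big[(Q-Q^\dagger)^{aa}_{tt}\big]^2\right\}.
\end{align}
Let $l=\ln(L/\ell)$, where $\ell$ is the mean free path, and let a dot denote $d/dl$. The one-loop equations of Ref.~\onlinecite{FL} are
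\begin{subequations}\label{FLeq}
\begin{align}
\dot\lambda&=-\epsilon\lambda+\lambda^2\,[2f(\gamma_s)-\gamma_c],\\
\dot\lambda_A&=\epsilon\lambda_A+\lambda^2+2\lambda_A\dot\lambda/\lambda,\\
\dot\gamma_s&=(1-\gamma_s)\big[\lambda_A(\gamma_s+2\gamma_c-2\gamma_s\gamma_c)-\lambda(\gamma_s+\gamma_c-2\gamma_s\gamma_c)\big],\\
\dot\gamma_c&=\lambda_A(\gamma_c+2\gamma_s)-\lambda(\gamma_s+\gamma_c)+\lambda\gamma_c\big[2\ln(1-\gamma_s)+\gamma_s\big]-2\gamma_c^2,\label{FLc}\\
d\ln h/dl&=\lambda_A+\lambda(\gamma_c-\gamma_s),\\
d\ln\nu/dl&=\lambda_A+\lambda\ln(1-\gamma_s)+\lambda\gamma_c ,
\end{align}
\end{subequations}
where
\begin{equation}
f(s)=1+\frac{1-s}{s}\ln(1-s)=\sum_{n\ge1}\frac{s^n}{n(n+1)} .
\end{equation}
The function $f$ increases on $[0,1]$ and obeys $s/2\le f\le1$.

The conductivity is $\sigma\propto e^{-\epsilon l}/\lambda$. We have not rescaled $h$, so it is proportional to the specific heat coefficient~\cite{CDC}. The compressibility is $\kappa\propto h(1-\gamma_s)$. The quantity $\nu$ is the accumulated factor multiplying the zero-bias tunneling density of states. (Reference~\onlinecite{FL} quotes its flow with the opposite sign convention.) A subscript $0$ marks a bare value.

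\subsection{New variables and higher order terms}

We write
\begin{equation}
x=\lambda/\epsilon,\quad r=\lambda_A/\lambda,\quad s=\gamma_s,\quad v=-\ln(1-s),\quad c=\gamma_c,\quad \Delta=\lambda+\lambda_A ,
\end{equation}
and study all flows of the form
\begin{subequations}\label{flow}
\begin{align}
\dot\lambda&=-\epsilon\lambda+\lambda^2[2f+R_1],\\
\dot r&=\lambda[1+2fr+(1+r)R_2],\\
\dot v&=\lambda[(r-1)s+(1+r)R_3],\\
\dot c&=\lambda[(2r-1)s+(1+r)R_4]-2c^2,\label{flowc}\\
d\ln h/dl&=\lambda[r-s+(1+r)R_5],\\
d\ln\kappa/dl&=\lambda(1-s)[r+(1+r)R_6],\\
d\ln\nu/dl&=\lambda[r-v+(1+r)R_7].
\end{align}
\end{subequations}
The perturbative domain $\mathcal D$ is defined by
\[
\Delta\le\eta,\qquad |c|\le\eta^{1/3},\qquad v\le(2+v_0)(1+r),
\]
where $\eta$ is small but independent of $\epsilon$. We require only that the $R_i$ be locally Lipschitz in $\mathcal D$ and satisfy
\begin{equation}\label{R}
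|R_i|\le C_0\,\rho,\qquad \rho\equiv|c|+\Delta+\epsilon .
\end{equation}

Equations~(\ref{FLeq}) are exactly of this form. Substitution gives $R_1=-c$, and for $i=2,\dots,7$ the products $(1+r)R_i$ are, in order,
\[
-rc,\quad c\,[2r(1-s)-1+2s],\quad c\,(r-1+s-2v),\quad c,\quad 2c(1-r),\quad c .
\]
Beyond one loop, Eq.~(\ref{R}) expresses the usual power counting. Each omitted term carries an extra factor of $c$, $\lambda$, $\lambda_A$, $\lambda v=O(\Delta)$, or $\epsilon$. The two disorder couplings are renormalized only by fluctuations about the saddle point, which cost at least one power of $\lambda$. This power counting is our only assumption about the full theory.

Coulomb interactions correspond to $s\equiv1$. In that case we drop the equations for $v$, $\kappa$, and $\nu$, and the condition on $v$. Appendix~\ref{Coulomb} explains why the logarithm in Eq.~(\ref{FLc}) does not obstruct this limit.

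\section{The staggered channel}\label{Fast}

The coupling $c$ is driven by the source
\begin{equation}
A\equiv\lambda(2r-1)s=(2\lambda_A-\lambda)\gamma_s .
\end{equation}
If the disorder is of order $\epsilon$, then $c$ responds on the scale $l\sim\epsilon^{-1/2}$. All other couplings need $l\sim\epsilon^{-1}$ to change appreciably.

\subsection{Disorder of order $\epsilon$}\label{Layer}

Set $t=\sqrt\epsilon\,l$ and $c=\sqrt\epsilon\tan\alpha$. For bounded $t$, the variables $x$, $r$, and $s$ change by $O(\sqrt\epsilon)$. Since $|c|\cos^2\alpha\le\sqrt\epsilon$, Eq.~(\ref{flowc}) becomes
\begin{equation}
\frac{d\alpha}{dt}=\frac{A_0}{\epsilon}\cos^2\alpha-2\sin^2\alpha+O(\sqrt\epsilon),
\end{equation}
uniformly in $\alpha$. This is a regular perturbation of a one-dimensional flow. We keep $A_0/\epsilon$ and $\alpha_0$ a fixed distance from the borders between the following two cases.

If $A_0<0$, the limiting flow has no zeros, and $\alpha$ reaches $-\pi/2$ from any starting value. The trajectory therefore leaves $\mathcal D$ toward negative $c$ while the disorder is still $O(\epsilon)$. This is the CDW instability. It occurs at
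\begin{equation}\label{lCDW}
l_{\rm CDW}\simeq\frac{1}{\sqrt{2|A_0|}}\left[\frac\pi2+\arctan\left(c_0\sqrt{2/|A_0|}\right)\right].
\end{equation}

If $A_0>0$, there is a stable zero at $c=\sqrt{A_0/2}$ and an unstable one at $c=-\sqrt{A_0/2}$. Below the unstable zero, the CDW instability again occurs. For
\begin{equation}\label{stable}
r_0>1/2,\qquad c_0>-\sqrt{A_0/2},
\end{equation}
the trajectory reaches $0\le c\le\mathrm{const}\times\sqrt\epsilon$ at a finite $t$. The other couplings have then moved by only $O(\sqrt\epsilon)$.

\subsection{Borders of the CDW region}

The separation of scales fails when $A_0$ is small. We treat the two such regimes to leading order. Dropping $R_4$ and writing $c=\dot u/2u$ gives
\begin{equation}
\ddot u=2A(l)\,u ,
\end{equation}
and a zero of $u$ marks the instability.

Let $u_*$ be the solution that is subdominant as $l\to\infty$. Beyond the last zero of $u_*$, every other solution is $u_*$ times a primitive of $u_*^{-2}$, and this primitive is unbounded. Hence the instability is avoided if $u_*$ has no zero on $l\ge0$ and $c_0>\dot u_*(0)/2u_*(0)$. It occurs if $u_*$ has such a zero or the inequality is reversed.

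\emph{Disorder of order $\epsilon^2$.} Here $A=A_0e^{-\epsilon l}$, and the natural scale of $c$ is $\epsilon$. The variation of $r$ and $s$, and the term $R_4$, give relative corrections $O(\epsilon)$. The subdominant solution is $u_*=J_0(ze^{-\epsilon l/2})$ with $z=\sqrt{-8A_0}/\epsilon$. The metal is therefore stable for
\begin{equation}\label{Bessel}
z<j_{0,1}\approx2.405,\qquad \gamma_c>\frac{\epsilon z}{4}\,\frac{J_1(z)}{J_0(z)},\qquad
z=\frac{\sqrt{8(\lambda-2\lambda_A)\gamma_s}}{\epsilon},
\end{equation}
where all couplings are bare. For $\lambda<2\lambda_A$, $z$ is imaginary and only the second condition applies. At large $|z|$ it reduces to Eq.~(\ref{stable}).

\emph{Disorder of order $\epsilon$, with $r$ near $1/2$.} Now $r$ drifts at the rate $\lambda(1+f)$, so $2A=k^3(l-l_1)$ with $k^3=4\lambda^2s(1+f)$ and a constant $l_1$. The natural scales are $c\sim\epsilon^{2/3}$ and $l\sim\epsilon^{-2/3}$, and the corrections are of relative order $\epsilon^{1/3}$. Thus $u_*=\Ai[k(l-l_1)]$, and the CDW is avoided for
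\begin{equation}\label{Airy}
y>-2.338,\qquad \gamma_c>\frac k2\frac{\Ai'(y)}{\Ai(y)},\qquad
y=\Big(r_0-\frac12\Big)\left[\frac{4\gamma_s}{\lambda(1+f)^2}\right]^{1/3}.
\end{equation}
The number $-2.338$ is the largest zero of $\Ai$.

\section{Solution of the flow}\label{Slow}

From here on we assume Eq.~(\ref{stable}), with fixed $r_0>1/2$ and $0<s_0\le1$.

\subsection{Leading order}\label{Leading}

First set $R_i=0$. Then $\dot r>0$, so we can use $r$ in place of $l$. Both $\lambda$ and $\epsilon$ drop out of the equation for $s$:
\begin{equation}\label{master}
\frac{ds}{dr}=\frac{(r-1)\,s(1-s)}{1+2f(s)\,r},\qquad s(r_0)=s_0 .
\end{equation}
Along its solution we define
\begin{equation}
\Sigma(r)=\exp\left[-\int_{r_0}^r\frac{2f\,dr'}{1+2fr'}\right],\qquad P(r)=r\,\Sigma(r).
\end{equation}
Since $d\ln\sigma/dl=-2f\lambda$, the running conductivity is $\sigma/\sigma_0=\Sigma(r)$. Differentiation gives
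\begin{equation}\label{Pprime}
P'=\frac{\Sigma}{1+2fr}=-\frac{\Sigma'}{2f}>0 .
\end{equation}
The resistance obeys the linear equation $dx/dr=(2fx-1)/(1+2fr)$. This is equivalent to $d(x\Sigma)/dr=-P'$, so
\begin{equation}\label{xsol}
x\,\Sigma(r)=r_0+x_0-P(r).
\end{equation}

We need the behavior at large $r$. By Eq.~(\ref{master}), $s$ has a positive minimum and increases for $r>1$. For $r\ge2$, $dv/dr$ is therefore bounded below by a positive constant. Hence $1-s$ and $1-f=v/(e^v-1)$ decay exponentially. It follows that
\begin{equation}\label{asym}
v=\frac r2-\frac34\ln r+O(1),\qquad \Sigma\simeq\frac{2P_\infty}{1+2r},\qquad P_\infty-P\simeq\frac\Sigma2 ,
\end{equation}
where $P_\infty=P(\infty)$ is finite. The last two relations hold up to exponentially small terms, and are exact for $s\equiv1$.

Equation~(\ref{xsol}) now shows that the fate of the flow is decided by the number
\begin{equation}\label{X}
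X(r_0,s_0)=P_\infty-r_0=\int_{r_0}^\infty\frac{\Sigma\,dr}{1+2fr}=\int_0^1\frac{d\Sigma}{2f}\;\ge\;\frac12 .
\end{equation}
For $x_0<X$, $x$ vanishes at the finite value $r_\infty$ that solves $P(r_\infty)=r_0+x_0$. This is the metal. For $x_0>X$, $x$ grows without bound.

For $x_0=X$, we have $x=(P_\infty-P)/\Sigma\to1/2$, while $s\to1$ and $r\propto e^{\epsilon l}$. The critical trajectory thus approaches $\lambda=\epsilon/2$, $\gamma_s=1$. It ends at $r=\infty$, which is why a search for fixed points at finite coupling does not find it.

\subsection{Control of the corrections}\label{Control}

We now restore the $R_i$. The functions $\Sigma$ and $P$ keep their leading order definitions. Constants $C$, and those implied by $O(\cdot)$, depend on $C_0$ and the bare data but not on $\epsilon$ or $\eta$. For small enough $\eta$ there is a constant $C_1$ such that the following hold as $\epsilon\to0$.

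(a) If $x_0\le X-C_1\sqrt\epsilon$, the trajectory stays in $\mathcal D$ and ends in the metal, where $\lambda,\lambda_A,c\to0$. The final ratio obeys $P(r_\infty)=r_0+x_0+O(\sqrt\epsilon)$.

(b) If $x_0\ge X+C_1\sqrt\epsilon$, the trajectory leaves $\mathcal D$ through $\Delta=\eta$, with $\lambda$ increasing and $c>0$.

(c) Fix $c_0\ge0$. There is an $x_*=X+O(\sqrt\epsilon)$ such that all $x_0\in[X/2,x_*)$ are metallic. On this interval $r_\infty$ is continuous, and it tends to a value $r_*=\mathrm{const}\times\eta/\epsilon$ as $x_0\to x_*$.

(d) In the metals of (a) and (c), the final observables obey
\begin{subequations}\label{obs}
\begin{align}
\sigma/\sigma_0&=\Sigma(r_\infty)\,[1+O(\sqrt{\epsilon r_\infty})],\label{obssigma}\\
\ln(h/h_0)&=\tfrac12r_\infty[1+O(\sqrt{\epsilon r_\infty})]+O(\ln(2+r_\infty)),\\
\ln(\nu/\nu_0)&=\tfrac14r_\infty[1+O(\sqrt{\epsilon r_\infty})]+O(\ln^2(2+r_\infty)),\\
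\ln(\kappa/\kappa_0)&=O(1).
\end{align}
\end{subequations}
The last two relations refer to $s_0<1$.

To prove these statements, we start the flow at the end of the initial stage of Sec.~\ref{Layer}. Bars denote the solution of Eq.~(\ref{master}). Let $s_m$ be half the minimum of $\bar s$, and let $f_m=f(s_m)$.

\subsubsection{Bounds on the interactions}

Suppose that $s\ge s_m$. Then $1+2fr$ and $(2r-1)s$ both exceed $(1+r)/C$. For small $\eta$, it follows that $\dot r>0$, and that $\dot c>0$ whenever $c=0$. Equation~(\ref{flowc}) also gives $\dot c\le C\Delta-2c^2$. With $M(l)=\epsilon+\max_{l'\le l}\Delta(l')$, we conclude that
\begin{equation}\label{cbound}
0\le c\le C\sqrt M,\qquad \rho\le C\sqrt M .
\end{equation}
In particular $c<\eta^{1/3}$. Moreover $s\le2f$ implies $dv/dr\le2$, which preserves the condition on $v$. The trajectory can thus leave $\mathcal D$ only through $\Delta=\eta$.

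Next we check that $s\ge s_m$ never fails. Since $|dx/dr|\le C(1+x)$, $x$ is bounded for $r\le2$. In that range $\rho=O(\sqrt\epsilon)$, so $s=\bar s+O(\sqrt\epsilon)$. For $r\ge2$ we have $(r-1)s\ge(1+r)s_m/3$. Hence $dv/dr\ge b$ for a constant $b>0$, and $s$ increases.

\subsubsection{Comparison with the leading order}

Fix a constant $x_1\ge1/f_m$ that exceeds $x_0$ and the values of $x$ for $r\le2$. Whenever $x\ge x_1$,
\begin{equation}\label{runaway}
\dot\lambda\ge\lambda^2(2f_m-C\rho-1/x_1)\ge f_m\lambda^2/2 .
\end{equation}
A trajectory that reaches $x_1$ therefore runs away as described in (b).

Now consider the range $x\le x_1$ and $r\le r_*\equiv\eta/(3x_1\epsilon)$. There $\Delta\le\eta$, and Eq.~(\ref{cbound}) gives $\rho\le C\sqrt{\epsilon r}$. Thus
\begin{equation}
\frac{dv}{dr}=F(r,v)+O(\sqrt{\epsilon r}),\qquad F=\frac{(r-1)s}{1+2fr}.
\end{equation}
Both $v$ and $\bar v$ exceed $br-C$. Between them,
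\[
|\partial_vF|\le C(1+v)e^{-v}\le Ce^{-br/2},
\]
which is integrable in $r$. Gronwall's inequality gives $|v-\bar v|\le C\sqrt\epsilon\,r^{3/2}$. The derivatives of $s$ and $f$ with respect to $v$ obey the same exponential bound, so
\begin{equation}\label{track}
|s-\bar s|+|f-\bar f|\le C\sqrt\epsilon
\end{equation}
uniformly in $r$. For $s\equiv1$ this step is unnecessary.

Because $x$ is bounded, Eq.~(\ref{track}) implies
\begin{equation}
\frac{dx}{dr}=\frac{2\bar fx-1}{1+2\bar fr}+O\big(\sqrt{\epsilon/r}\big).
\end{equation}
Multiply by $\Sigma=O(1/r)$. The error becomes $O(\sqrt\epsilon\,r^{-3/2})$, which is integrable. We obtain
\begin{equation}\label{xtrue}
x\,\Sigma(r)=r_0+x_0-P(r)+O(\sqrt\epsilon),
\end{equation}
uniformly up to $r=r_*$.

\subsubsection{The two outcomes}

Choose $C_1$ to be twice the constant in the error term of Eq.~(\ref{xtrue}).

In case (a), Eqs.~(\ref{xtrue}) and (\ref{Pprime}) give $x\le(P_\infty-P)/\Sigma\le1/(2f_m)<x_1$. Positivity of $x$ requires $P_\infty-P(r)\ge C_1\sqrt\epsilon/2$. By Eq.~(\ref{asym}), $r$ then stays below $C/\sqrt\epsilon\ll r_*$. The trajectory remains in $\mathcal D$ forever, and $r$ converges. This makes $\int\lambda\,dl$ finite, so $\lambda$ and $\lambda_A$ tend to zero. So does $c$, because $\dot c\le C\Delta-2c^2$. Setting $x=0$ in Eq.~(\ref{xtrue}) completes (a).

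In case (b), Eq.~(\ref{xtrue}) gives $x\ge C_1\sqrt\epsilon/(2\Sigma)$. Hence $r$ keeps growing, and $x$ reaches $x_1$ at some $r\le C/\sqrt\epsilon\ll r_*$. Equation~(\ref{runaway}) then applies.

For (d), divide the equations for the observables by $\dot r$ and use Eq.~(\ref{track}):
\begin{align*}
\frac{d\ln\sigma}{dr}&=-\frac{2\bar f}{1+2\bar fr}+O(\sqrt{\epsilon/r}),&
\frac{d\ln h}{dr}&=\frac{r-\bar s}{1+2\bar fr}+O(\sqrt{\epsilon r}),\\
\frac{d\ln\nu}{dr}&=\frac{r-\bar v}{1+2\bar fr}+O(\sqrt{\epsilon r}),&
\frac{d\ln\kappa}{dr}&=O(e^{-br}).
\end{align*}
Integrating with the help of Eq.~(\ref{asym}) gives Eq.~(\ref{obs}).

\subsubsection{Following the metal to the threshold}

Let $\mathcal M$ be the set of $x_0$ whose trajectories keep $x<x_1$ and converge to some $r_\infty<r_*$. Once $x\le1/4$, we have $\dot x\le-\epsilon x/4$, and the remaining increase of $r$ is at most $Cx(1+r)$. Together with continuous dependence on initial data over finite $l$, this shows that $\mathcal M$ is open and that $r_\infty$ is continuous on it.

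Let $x_*$ be the upper end of the component of $\mathcal M$ that contains $X/2$. By (a) and (b), $x_*=X+O(\sqrt\epsilon)$.

The trajectory from $x_*$ cannot reach $x=x_1$ at any $r<r_*$. If it did, it would cross that value with $\dot x>0$, by Eq.~(\ref{runaway}), and so would its neighbors in $\mathcal M$. Since $x_*\notin\mathcal M$, the trajectory must instead reach or approach $r_*$. Its neighbors in $\mathcal M$ follow it for arbitrarily long, and $r$ is increasing. Therefore $r_\infty\to r_*$ as $x_0\to x_*$. This proves (c).

\section{Results and Discussion}\label{Results}

In this section $\lambda$, $\lambda_A$, $r$, $\gamma_s$, and $\gamma_c$ denote bare values unless stated otherwise.

\subsection{Results (i): Phase boundaries in $d=2+\epsilon$}

For $\lambda>2\lambda_A$, the smooth repulsion generates an attraction in the staggered channel. Even for a repulsive $\gamma_c\gg\epsilon$, Eq.~(\ref{Bessel}) shows that the metal survives only for
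\begin{equation}
(\lambda-2\lambda_A)\,\gamma_s<j_{0,1}^2\,\epsilon^2/8\approx0.72\,\epsilon^2 .
\end{equation}
In this sector the metallic region has a height of order $\epsilon^2$ in the disorder direction. The schematic phase diagram of Ref.~\onlinecite{FL} has height $\epsilon$ for all $\gamma_c>0$.

For $\lambda<2\lambda_A$ the effect is reversed. Disorder protects the metal from a staggered attraction as strong as $\sqrt{(\lambda_A-\lambda/2)\gamma_s}$. The metal then ends at the Anderson-Mott threshold
\begin{equation}\label{lambdaT}
\lambda_T=\epsilon\,X(r,\gamma_s)+O(\epsilon^{3/2}),
\end{equation}
whose leading term does not depend on $\gamma_c$.

Two limits of $X$ are explicit. For Coulomb interactions $X=1/2$, and Appendix~\ref{Correction} gives the next order:
\begin{equation}\label{CoulT}
\lambda_T=\frac\epsilon2\left\{1+\frac{\sqrt\epsilon}{4}\left[\sqrt{2r-1}+\frac{1+2r}{\sqrt2}\arccot\sqrt{r-\tfrac12}\right]+O(\epsilon\ln\epsilon)\right\}.
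\end{equation}
The error estimate in Eq.~(\ref{lambdaT}) is therefore sharp.

For weak interactions, with $\epsilon\to0$ taken first,
\begin{equation}
X=\sqrt{2\ln(1/\gamma_s)}+O(1).
\end{equation}
To see this, note that while the running couplings obey $sr\lesssim1$, we have $\Sigma\simeq1$ and $\ln(s/s_0)=r^2/2-r+O(1)$. This stage ends at $r=\sqrt{2\ln(1/s_0)}+O(1)$. By Eq.~(\ref{master}), $s$ then becomes of order one within an interval of $r$ of order one. The rest of the integral (\ref{X}) is $O(1)$.

Reference~\onlinecite{FL} suggested that raising $\lambda$ alone always leads to the Anderson-Mott instability. This is not so as $\epsilon\to0$. Since $X\ge1/2$, a system with $\lambda_A/\epsilon<1/4$ meets the CDW boundary $\lambda\simeq2\lambda_A$ first.

That boundary approaches its limit slowly. For $\lambda=0.02$ and $\gamma_s=0.1$, one unit of $y$ in Eq.~(\ref{Airy}) corresponds to a shift of $0.38$ in $r$. This may explain why it was not noticed in numerical integration at $\epsilon=0.01$.

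\subsection{Results (ii): Approach to the Anderson-Mott transition}

We increase the disorder at fixed $r>1/2$ and $\gamma_s$. Statements (a) and (d), with Eq.~(\ref{Pprime}), give the zero temperature conductivity throughout the metal:
\begin{equation}
\frac\lambda\epsilon=\int_{\sigma/\sigma_0}^1\frac{d\Sigma}{2f}+O(\sqrt\epsilon).
\end{equation}
Here $f$ is evaluated along the solution of Eq.~(\ref{master}). As $\epsilon\to0$, $\sigma/\sigma_0$ becomes a continuous, decreasing function of $\lambda/\epsilon$ that vanishes at $X$.

Near the threshold $f\to1$. In the range $\sqrt\epsilon\ll1-\lambda/\lambda_T\ll1$ we therefore find
\begin{equation}\label{sigmacrit}
\frac{\sigma}{\sigma_0}\simeq\frac{2(\lambda_T-\lambda)}{\epsilon}.
\end{equation}
The slope is independent of the bare interactions.

Define the correlation length $\xi$ as the scale at which the running resistance falls from its plateau $\epsilon/2$ to $\epsilon/4$. By Eqs.~(\ref{xsol}) and (\ref{asym}), this happens when the running ratio is $r_\infty/2$. Using $e^{\epsilon l}=x_0/(x\Sigma)$ gives
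\begin{equation}
(\xi/\ell)^\epsilon\simeq\frac{\lambda_T}{\lambda_T-\lambda}.
\end{equation}
Finally, $r_\infty\simeq P_\infty\sigma_0/\sigma$, so Eq.~(\ref{obs}) yields
\begin{equation}\label{hcrit}
\ln\frac h{h_0}\simeq2\ln\frac\nu{\nu_0}\simeq\frac{r+X}{2}\,\frac{\sigma_0}{\sigma}\simeq\frac{\lambda_T+\epsilon r}{4(\lambda_T-\lambda)},
\qquad \kappa/\kappa_0\to\mathrm{const}>0 .
\end{equation}
The statements about $\nu$ and $\kappa$ refer to short-ranged interactions. The relations among $h$, $\nu$, and $\sigma$ do not involve the precise position of the threshold. They hold in the wider range $\epsilon\ll\sigma/\sigma_0\ll1$.

The exponents $1$ and $1/\epsilon$ are those of the Coulomb MIT without sublattice symmetry~\cite{F83}. The same values appear here even for short-ranged interactions, because the growth of $\lambda_A\propto L^\epsilon$ drives $\gamma_s$ to one. That growth also causes the essential singularities in Eq.~(\ref{hcrit}). It overcomes the zero-bias anomaly, so the tunneling density of states \emph{rises} as the conductivity falls. The approach of $\gamma_s$ to one reflects the divergence of $h$, and the metal does not become incompressible.

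The reason the runaway of $\lambda_A$ does not produce a jump at leading order is now clear. Once $\gamma_s\simeq1$, the running $\lambda_A$ affects the one-loop conductance only through $\gamma_c\simeq\sqrt{\lambda_A}$. This feedback is small until $\lambda_A$ has grown by a factor of order $1/\epsilon$.

Statement (c) makes this quantitative at finite $\epsilon$. Within perturbative control, the metal can be followed continuously until
\begin{equation}
\sigma/\sigma_0=O(\epsilon),\qquad (\xi/\ell)^\epsilon\ge\mathrm{const}/\epsilon .
\end{equation}
A discontinuity that terminated the metal there could remove only a fraction $O(\epsilon)$ of the bare conductivity.

\subsection{Results (iii): Two dimensions}

For $\epsilon=0$, Sec.~\ref{Layer} applies with the bare $\lambda$ as the small parameter. If $r<1/2$, a CDW forms at the scale (\ref{lCDW}), for which $l\sim\lambda^{-1/2}$.

If Eq.~(\ref{stable}) holds, the leading order solution for the running couplings is $\lambda=\lambda_0/\Sigma(r)$ and $\lambda_0l=P(r)-r_0$. The comparison argument of Sec.~\ref{Control} can be repeated with $\rho=O(\sqrt{\lambda_0}\,r)$. It gives a relative error $O(\sqrt{\lambda_0}\,r)$ in $\lambda$ and in $dl/dr$. The flow leaves $\mathcal D$ at $r\sim\lambda_0^{-1/2}$, which corresponds to
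\begin{equation}
l=\frac{X(r_0,s_0)}{\lambda_0}+O\big(\lambda_0^{-1/2}\ln\lambda_0\big).
\end{equation}
The same function $X$ thus fixes the threshold for $d>2$ and the scale of the instability in $d=2$.

At this scale the resistance is still small, of order $\sqrt{\lambda_0}$. Perturbation theory fails because $\lambda_A$ and $\gamma_c$ become large. The weak coupling flow therefore does not by itself establish an insulating ground state in this sector.

\subsection{Conclusion}

We have solved the flow of the class AIII FNL$\sigma$M near two dimensions. The solution locates the Anderson-Mott threshold and reveals a disorder-induced CDW for $\lambda>2\lambda_A$. It also shows that the Anderson-Mott transition is continuous in the limit where the $\epsilon$-expansion is exact.

Three questions remain open. First, in the window $\sigma/\sigma_0\lesssim\epsilon$ the couplings $\lambda_A$ and $\gamma_c$ are of order one, and we cannot decide whether the metal ends with a small jump or with different exponents. Second, a perturbative flow cannot detect vortices~\cite{Konig}, rare regions, or an independent first order transition to a remote state. Third, the expansion proceeds in powers of $\sqrt\epsilon$, so its application to $d=3$ is only qualitative. A numerical study in $d=3$ could look for the most distinctive prediction: a specific heat coefficient and a tunneling density of states that grow rapidly, at finite compressibility, as the conductivity drops.

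\appendix

\section{The limit $\gamma_s=1$}\label{Coulomb}

Apart from the zero-bias anomaly in $\nu$, the only term of Eq.~(\ref{FLeq}) that is singular at $\gamma_s=1$ is the logarithm in Eq.~(\ref{FLc}). It depends on how $\gamma_c$ is defined. With $\tilde\gamma_c=\gamma_c-\frac12\lambda\ln(1-\gamma_s)$,
\begin{equation}
2\lambda\gamma_c\ln(1-\gamma_s)-2\gamma_c^2=-2\tilde\gamma_c^2+\tfrac12\lambda^2\ln^2(1-\gamma_s).
\end{equation}
The last term, and every other change caused by the substitution, is of two-loop order. The one-loop equations for $\tilde\gamma_c$ are thus Eqs.~(\ref{FLeq}) with this logarithm removed.

Gauge invariance requires the staggered response to be finite at $\gamma_s=1$~\cite{PBS,BGM}. We verify this at one loop. The $\lambda_A$ terms of the flow contain no logarithm, so we set $\lambda_A=0$. In the Matsubara formalism, with sublattice potentials $V_{A,B}=V_s\pm V_c$, the action is
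\begin{equation}
S=\frac{\pi\nu_0}4\int\Tr\big[D\nabla Q^\dagger\cdot\nabla Q-2(\hat\omega+iV_A)Q-2(\hat\omega+iV_B)Q^\dagger\big]-\frac{\nu_0}2\int V_s^2 .
\end{equation}
Here $\nu_0$ is the bare density of states and $D$ the diffusion constant. The fields $V_s$ and $V_c$ decouple bare interactions $U_s$ and $U_c$, with $\gamma_s=\nu_0U_s/(1+\nu_0U_s)$.

Let $V_c$ have a static part $m$. Write $\omega+im=Ee^{i\vartheta}$ and $Q=e^{-i\vartheta/2}e^{iY}e^{-i\vartheta/2}$. The mode $Y_{\omega\omega'}$ has stiffness $Dq^2+E+E'$. It couples to $V_s$ through $\sin\frac{\vartheta+\vartheta'}2$, and to $V_c$ through $\cos\frac{\vartheta+\vartheta'}2$. The mixed polarization is odd under $(\omega,\omega')\to(-\omega',-\omega)$ and vanishes.

The one-loop free energy is therefore half the sum over $q$ and $\Omega=\omega'-\omega$ of $\ln(1+U_s\Pi_s)+\ln(1+U_c\Pi_c)$. Only the first term depends on $\gamma_s$, and at zero temperature
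\begin{equation}
\frac{\Pi_s}{\nu_0}=1-\frac12\int d\omega\,\frac{1-(\omega\omega'-m^2)/EE'}{Dq^2+E+E'} .
\end{equation}
The identity $(\omega'E-\omega E')(E+E')=\Omega\,(EE'-\omega\omega'+m^2)$ turns this into
\begin{equation}
\frac{\Pi_s}{\nu_0}=\int d\omega\,w(\omega)\,\frac{Dq^2}{Dq^2+E+E'},\qquad
w=\frac1{2\Omega}\left(\frac{\omega'}{E'}-\frac\omega E\right),
\end{equation}
where $w\ge0$ and $\int w\,d\omega=1$.

For every $U_s>0$, the $m$-dependent part of $\ln(1+U_s\Pi_s)$ lies between zero and $\ln[\Pi_s(m)/\Pi_s(0)]$. This bound has a finite limit as $q\to0$. The region $Dq^2\sim(1-\gamma_s)|\Omega|$, which is the source of $\ln(1-\gamma_s)$, therefore produces no divergence. For Coulomb interactions we accordingly use a scheme without the logarithm, and assume Eq.~(\ref{R}) in that scheme. None of our formulas depends on the finite coefficient of $\lambda\gamma_c$ in Eq.~(\ref{FLc}).

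\section{First correction to the Coulomb threshold}\label{Correction}

Let $s\equiv1$, $G=1/x$, and $\tau=\epsilon l$. We now keep the one-loop term in $R_1$, so that $R_1=-c+O(c^2+\Delta+\epsilon)$. Then
\begin{equation}
dG/d\tau=G-2+c+O(c^2+\Delta+\epsilon).
\end{equation}
Follow the trajectory from $x_*$. The estimate (\ref{obssigma}) also holds for running values, and gives $r\le Ce^\tau$. At the end of the trajectory $Ge^{-\tau}=G_0\sigma/\sigma_0=O(\epsilon)$. Integrating backward, we find
\begin{equation}\label{G0}
G_0=2-\int c\,e^{-\tau}d\tau+O(\epsilon\ln\epsilon).
\end{equation}
The same integration gives $G=2+O(\sqrt{\epsilon e^\tau})$ while $\epsilon e^\tau$ is small. Using $\Sigma=(1+2r_0)/(1+2r)$, we obtain $1+2r=(1+2r_0)e^\tau$ to the same relative accuracy.

The deviation of $c$ from $\sqrt{A/2}$ relaxes at a rate of order $\sqrt A$. It is driven by terms of order $A^{3/2}+\epsilon\sqrt A$, so after the initial stage it is $O(A+\epsilon)$. Hence
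\begin{equation}
c=\tfrac12\sqrt{\epsilon\,[(1+2r_0)e^\tau-2]}+O(\epsilon e^\tau).
\end{equation}
The error term, the initial stage, and the range $e^\tau\gtrsim1/\epsilon$ together contribute $O(\epsilon\ln\epsilon)$ to Eq.~(\ref{G0}). With $B=1+2r_0$,
\begin{equation}
\int_0^\infty e^{-\tau}\sqrt{Be^\tau-2}\;d\tau=\sqrt{B-2}+\frac B{\sqrt2}\arccot\sqrt{\frac{B-2}2}.
\end{equation}
Substituting into $\lambda_T=\epsilon/G_0$ gives Eq.~(\ref{CoulT}).

\end{document}
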